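\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Case}[2]{\par\bigskip\emph{Case} (#1): #2\par\medskip}

\begin{document}
\title{Block-Transitive Steiner $3$-Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Huber's classification of flag-transitive Steiner $3$-designs to block-transitive groups. With at most finitely many exceptions, a block-transitive group of automorphisms of a non-trivial $3$-$(v,k,1)$ design is flag-transitive, or has socle $Sz(q)$ and acts on the Suzuki--Tits inversive plane, or lies in $A\Gamma L(1,v)$. No exception is point $2$-transitive, and none has a socle of exceptional Lie type. The last assertion settles the case $G_2(q)$ left open by Lan, Liu and Yin. The proof uses the classification of the finite simple groups.
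\end{abstract}

\maketitle

\section{Introduction}

A \emph{Steiner $3$-design}, or $3$-$(v,k,1)$ design, is a pair $\D=(X,\B)$ in which $X$ is a set of $v$ \emph{points} and $\B$ is a set of $k$-subsets of $X$, the \emph{blocks}, such that any three points lie in exactly one block. It is \emph{non-trivial} if $3<k<v$. We write $b$ for the number of blocks and $r$ for the number of blocks on a point. A group $G\le\Aut(\D)$ is \emph{block-transitive} if it has a single orbit on $\B$, and \emph{flag-transitive} if it has a single orbit on the pairs $(x,B)$ with $x\in B\in\B$.

Kantor~\cite{Ka} found the Steiner $3$-designs with a $3$-transitive group, and Huber~\cite{Hu} those with a flag-transitive group. Huber's proof starts from the fact that such a group is $2$-transitive on points. This fails for block-transitive groups, and their classification has remained open. They are point-primitive by Mann and Tuan~\cite{MT}, and affine or almost simple by Gan and Liu~\cite{GL}. Lan, Liu and Yin dealt with alternating socles~\cite{LLY1}, and with socles of exceptional Lie type apart from two families of actions of $G_2(q)$~\cite{LLY2}. To our knowledge there has been no general result for classical or affine groups.

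We treat all of these cases when $v$ is large, setting aside the one-dimensional affine groups, as is also done in the classification of flag-transitive linear spaces~\cite{Li98,Sa}.

\begin{mthm}
There is an absolute constant $v_0$ with the following property. Let $\D$ be a non-trivial Steiner $3$-design and let $G\le\Aut(\D)$ be block-transitive. Assume that $v>v_0$, or that $G$ is point $2$-transitive, or that the socle of $G$ is an exceptional group of Lie type. Then one of the following holds.
\begin{enumerate}
\item[(1)] $G$ is flag-transitive. Thus, by \cite{Hu}, $\D$ is
\begin{enumerate}
\item[(i)] the design of points and planes of $AG(d,2)$, $d\ge3$, or
\item[(ii)] the $3$-$(q^e+1,q+1,1)$ design of $GF(q)$-sublines of $PG(1,q^e)$, $q\ge3$, $e\ge2$, or
\item[(iii)] the $PSL(2,q)$-invariant $3$-$(q+1,4,1)$ design extending the Netto triple system, $q\equiv7\pmod{12}$, or
\item[(iv)] the Witt $3$-$(22,6,1)$ design.
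\end{enumerate}
\item[(2)] $\D$ is the Suzuki--Tits inversive plane, a $3$-$(q^2+1,q+1,1)$ design with $q=2^{2e+1}\ge8$, and $Sz(q)\le G\le\Aut(Sz(q))$.
\item[(3)] $v=p^d$ for a prime $p\ne3$, and $G\le A\Gamma L(1,v)$. Moreover $k$ is odd, $k$ divides $r$, and $v-2$ divides $dk(k-1)(k-2)$.
\end{enumerate}
\end{mthm}

In particular, with at most finitely many exceptions, block-transitivity implies flag-transitivity when $k$ is even, and (1) and (2) give all block-transitive Steiner $3$-designs for which $v$ is not a prime power. We have not computed $v_0$, and we do not determine the designs in~(3).

The groups in (2) are block-transitive but not flag-transitive~\cite{Lue,LLY2}. Part (3) also occurs. Index the points and the planes of $PG(3,4)$ by the Singer group $GF(256)^*/GF(4)^*$. Its subgroup of order $17$ is an elliptic quadric. This subgroup and the map $x\mapsto x^2$ generate a group $17{:}8$ with orbits of lengths $17$ and $68$ on planes. That group is therefore transitive on the $68$ blocks of the $3$-$(17,5,1)$ design of plane sections, and it is not $2$-transitive.

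The proof sets a large common divisor of the subdegrees of $G$ against an upper bound for numbers of fixed points. Divisibility conditions of this kind appear in \cite{GL,LLY2}, and our parameter $n$ is an analogue of one of the Fang--Li parameters of a linear space~\cite{FL}. The fixed point bound is that of Camina and Siemons~\cite{CS}, applied to a derived design. The use of highest weight vectors and of subdegrees of prime power size follows Liebeck~\cite{Li98} and Saxl~\cite{Sa}. Non-parabolic actions of bounded rank are handled by a single argument, with no list of maximal subgroups.

\section{Definitions and Preliminary Results}

Throughout, $\D$ is a non-trivial Steiner $3$-design, $G\le\Aut(\D)$ is block-transitive, and $H=G_x$ for a fixed point $x$. We write $f(g)$ for the number of fixed points of $g$, and $y_\ell$ for the $\ell$-part of an integer $y$. We constantly use the fact that a group stabilizing a $3$-subset stabilizes the block containing it.

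Statements about large $v$ are proved by contradiction. We take a sequence of counterexamples with $v\to\infty$ and pass to subsequences freely. The symbols $O$, $o$, $\ll$ and $\asymp$ refer to this sequence.

We start from the following known results.

\begin{prop}\label{known}
\begin{enumerate}
\item[(a)] \textup{\cite{MT,GL}} $G$ is point-primitive, of affine or almost simple type.
\item[(b)] \textup{\cite{LLY1}} If the socle is alternating, then $v=10$ and $G$ is flag-transitive.
\item[(c)] \textup{\cite[Thm.\,1.1]{LLY2}} If the socle $N$ is of exceptional Lie type, then either $N=Sz(q)$, $v=q^2+1$ and $k=q+1$, or $N=G_2(q)$ with $q>10^5$ and $N_x$ is $SL(3,q).2$ or $SU(3,q).2$.
\end{enumerate}
\end{prop}

Two points lie in $\lambda=(v-2)/(k-2)$ blocks, and $r(k-1)=\lambda(v-1)$, $bk=vr$. Put
\[
c=(v-1,k(k-1)),\qquad n=\frac{v-1}{c},\qquad e=\frac{k(k-1)}{c},\qquad m=\frac{\lambda}{(\lambda,e)}.
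\]
Note that $n\mid v-1$ and $m\mid v-2$.

\begin{lem}\label{par}
\begin{enumerate}
\item[(a)] $\lambda\ge k-1$, and so $k<\sqrt v+\frac32$.
\item[(b)] The numerator of $b/v=r/k$ in lowest terms is $nm$. Hence $(v-1)(v-2)\le k^3nm$.
\item[(c)] There is a positive integer $j$ with
\[2\lambda-k-1=jc\qquad\text{and}\qquad 2n-e=j(k-2).\]
Hence $k\le 2n+1$ and $v-1\le6n^3$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Fisher's inequality for a derived design. Part (b) holds because $r/k=n\lambda/e$ and $(n,e)=1$. For (c), we have
\[c(2n-e)=2(v-1)-k(k-1)=(k-2)(2\lambda-k-1)>0,\]
and $c$ is prime to $k-2$ since $c\mid v-1$ and $k-2\mid v-2$. Finally $v-1\le nk(k-1)$.
\end{proof}

It follows that
\begin{equation}\label{basic}
v^2\ll k^3nm,\qquad v\ll(nm)^2,\qquad v^2\ll n^4m,\qquad v\ll n^3.
\end{equation}

\begin{lem}\label{div}
\begin{enumerate}
\item[(a)] If $\mathcal O$ is a $G$-invariant set of $3$-subsets, or of ordered triples of distinct points, then every block contains exactly $|\mathcal O|/b$ members of $\mathcal O$.
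\item[(b)] $n$ divides the size of each $H$-invariant subset of $X\setminus\{x\}$.
\item[(c)] $nm$ divides the size of each $H$-invariant set of ordered pairs of distinct points of $X\setminus\{x\}$.
\item[(d)] If $G$ is not $2$-transitive, then $v<k^5$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate. A set $\Delta$ as in (b) gives a $G$-invariant set of $v|\Delta|$ ordered pairs, and each block contains $v|\Delta|\lambda/b=e|\Delta|/n$ of them. A set $\Delta$ as in (c) gives $v|\Delta|$ ordered triples, so $b\mid v|\Delta|$. This proves (b) and (c).

For (d), take an $H$-orbit on $X\setminus\{x\}$, of length $un$ with $0<u<c$. Applying (c) to the product of this orbit with its complement gives $m\mid u(c-u)$. Thus $\lambda\le me\le c^2e/4\le k^4/4$, and $v=\lambda(k-2)+2<k^5$.
\end{proof}

\begin{lem}\label{fix}
If $1\ne g\in G$, then $(k-2)f(g)<2v$. Consequently, if $\C\subseteq G\setminus\{1\}$ meets $H$ and is normalized by a point-transitive subgroup, then
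\[k-2<2|\C|/|\C\cap H|.\]
\end{lem}

\begin{proof}
We may assume that $g$ fixes $x$ and moves $y$. The $\lambda$ blocks on $x$ and $y$ partition the other points. If one of them contains two more fixed points, it is $g$-invariant, and so it is the block on $\{x,y,y^g\}$. Hence $f(g)\le1+(\lambda-1)+(k-3)<2\lambda$. For the second claim, the average of $f$ over $\C$ is $v|\C\cap H|/|\C|$.
\end{proof}

We use the list of finite $2$-transitive groups as given in \cite[Sect.\,2]{Hu}, and we refer to \cite{GLS,KL} for standard facts on groups of Lie type. Three further results are needed.

\begin{prop}\label{lie}
\begin{enumerate}
\item[(a)] \textup{(Tits; see \cite[(1.6)]{Se})} In a quasisimple group of Lie type in characteristic $p$, a proper subgroup containing a Sylow $p$-subgroup lies in a proper parabolic subgroup.
\item[(b)] \textup{\cite[II.5.19]{SS}} Let $\bar M$ be a connected reductive group in characteristic $p$ with Frobenius map $\sigma$. For a prime $\ell\ne p$, every $\ell$-subgroup of $\bar M_\sigma$ normalizes a $\sigma$-stable maximal torus.
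\item[(c)] \textup{(Larsen--Pink \cite[Thms.\,0.5, 0.6]{LP})} For each irreducible root system, the corresponding adjoint group $\bar G$ has a representation $\rho$, defined over $\mathbb Z$, with the following property in every characteristic. If a finite subgroup $\Gamma\le\bar G$ has the same invariant subspaces in $\rho$ as $\bar G$, then $(\bar G_F)'\le\Gamma\le\bar G_F$ for some Steinberg endomorphism $F$.
\end{enumerate}
\end{prop}

\section{Groups of Automorphisms of Affine Type}

Here $X=V$ is a vector space of order $v=p^d$, and $G=T\rtimes H$, where $T$ is the translation group, $x=0$, and $H\le GL(d,p)$ is irreducible. We assume throughout the section that $G$ is not flag-transitive. Two lemmas precede the case analysis.

\begin{lem}\label{aff1}
\begin{enumerate}
\item[(a)] No block contains a coset of an additive subgroup of order at least $3$.
\item[(b)] $k$ is odd, $k\mid r$, $p\nmid r$ and $p\ne3$. If $p=2$, then $k\equiv3\pmod4$.
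\item[(c)] Call a block \emph{central} if its elements sum to $0$. The central blocks form a single $H$-orbit, of length $r/k=nm$.
\end{enumerate}
\end{lem}

\begin{proof}
If $B$ contains a coset of $W$ with $|W|\ge3$, then the translations by $W$ fix $B$. So every $T_B$-orbit on $B$ has at least three points, and a translation carrying one such orbit to another fixes $B$. Then $T_B$ is transitive on $B$, and $G$ is flag-transitive. This proves (a).

If $|T_B|=2$, two orbits of $T_B$ on $B$ together form a coset of a group of order $4$. So $T_B=1$ by (a). Hence $v\mid b$, that is, $k\mid r$ and
\[k(k-1)(k-2)\mid(v-1)(v-2).\]
The left side is divisible by $3$, so $p\ne3$. If $p$ is odd, then $p\nmid r$, and $k$ is odd because $k-2\mid v-2$. If $p=2$, the right side is twice an odd number, so $k\equiv3\pmod 4$ and $r$ is odd. Finally, as $p\nmid k$, each block has exactly one central translate. This gives (c).
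\end{proof}

Let $K\le H$ be the stabilizer of a central block. Its index $nm$ is prime to $p$. Call a subgroup $U\le H$ \emph{flat} if $|U|\ge3$, $[V,U,U]=0$, and all non-identity elements of $U$ have the same fixed space.

\begin{lem}\label{aff2}
\begin{enumerate}
\item[(a)] If $p$ is odd and $d>1$, then $-1\notin H$.
\end{enumerate}
Suppose that $H\le\Gamma L(D,q)$, where $v=q^D$ and $q=p^a\ge3$, and put $H_0=H\cap GL(D,q)$.
\begin{enumerate}
\item[(b)] The stabilizer in $H_0$ of a non-zero vector lies in an $H$-conjugate of $K$. Moreover $m\mid a$ and $v-2\mid ak(k-1)(k-2)$.
\item[(c)] $H_0$ has no flat subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose $-1\in H$. For $u\ne0$, the block on $\{0,u,-u\}$ is fixed by $-1$ and hence central. As $-1\in Z(H)$, it fixes all central blocks, and these contain $0$ because $k$ is odd. So each $u\ne0$ lies in exactly one central block, and $r/k=(v-1)/(k-1)$. Thus $\lambda=k$ and $p^d=(k-1)^2+1$. By Lebesgue~\cite{Le}, $y^2+1$ is never a proper power for $y\ge1$.

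(b) The stabilizer of $u$ in $H_0$ fixes the $q\ge3$ multiples of $u$. It therefore fixes a block, and also the central translate of that block. Hence $nm$ divides $a|u^H|$. Summing over the orbits gives $nm\mid a(v-1)$, and both divisibility claims follow.

(c) Let $U\le H_0$ be flat with fixed space $W$, so that $0\ne W\ne V$. For $y\notin W$, the orbit $y^U$ is a coset of the additive group $[y,U]$, which has order $|U|$. A block with three points in $W$ is $U$-invariant, so it lies in $W$ by Lemma~\ref{aff1}(a). The blocks inside $W$ thus partition the $3$-subsets of $W$. By Lemma~\ref{div}(a), the proportion of $3$-subsets that are collinear in $AG(D,q)$ is $(q-2)/(v-2)$ in every block. In $W$ it is $(q-2)/(|W|-2)$, a contradiction.
\end{proof}

\Case{1}{$G\le A\Gamma L(1,v)$.}

Lemmas~\ref{aff1}(b) and~\ref{aff2}(b) give part (3) of the Main Theorem. From now on $G\not\le A\Gamma L(1,v)$, and in particular $d>1$.

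\Case{2}{$G$ is $2$-transitive.}

Since $p\ne3$, the list of $2$-transitive groups leaves three possibilities. First, $v=p^2$ and $H$ contains $SL(2,3)$ or $SL(2,5)$. Then $-1\in H$, contrary to Lemma~\ref{aff2}(a). Second, $v=16$ or $64$. Then no $k\ge7$ satisfies both $k-2\mid v-2$ and $k<\sqrt v+\frac32$. Third, $H\le\Gamma L(D,q)$ contains $SL(D,q)$ or $Sp(D,q)$ with $D\ge2$, or $G_2(q)$ with $D=6$ and $q\ge4$ even. For $q\ge3$ a long root subgroup is flat, contrary to Lemma~\ref{aff2}(c). For $q=2$ a transvection fixes $v/2$ points, so $k<6$ by Lemma~\ref{fix}, whereas $k\ge7$.

\medskip
It remains to exclude a sequence of groups with $v\to\infty$ that are not $2$-transitive.

\Case{3}{$H$ permutes the summands of $V=V_1\oplus\dots\oplus V_t$, $t\ge2$.}

Put $w=|V_i|$ and $\Delta=\bigcup V_i\setminus\{0\}$. If $p$ is odd, then $p\ge5$ and there are $v|\Delta|/2$ sets $\{y-u,y,y+u\}$ with $y\in V$ and $u\in\Delta$. So $nm\mid t(w-1)/2$ by Lemma~\ref{div}(a). If $p=2$, then $nm$ is odd and $n\mid t(w-1)$. Pairs of vectors from different summands give $m\mid t(t-1)(w-1)^2$, and so $m\mid t(t-1)$.

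In both cases $w^{t/2}\ll nm\le t^3w$ by \eqref{basic}, which forces $t=2$ for large $v$. Then $nm\le w-1$. On the other hand $k\le w+1$, and $k\ne w+1$ because $w-1\nmid w^2-2$. So $nm=r/k\ge(w^2-1)/w>w-1$, a contradiction.

\medskip
In the last two cases $H$ is a primitive linear group, and we first describe its structure. Let $\F=GF(q)$, $q=p^a$, be maximal among the subfields of $\operatorname{End}(V)$ normalized by $H$. Put $D=\dim_\F V\ge2$, $H_0=C_H(\F)$ and $Z=H\cap\F^*$. Then $H_0\ne Z$. Otherwise $\F$ and $H$ would generate a cyclic algebra, a full matrix algebra of degree $[\F:\F_0]$ over the fixed field $\F_0$ of $H$, whose simple module has only $q$ elements.

Let $Y\le H_0$ be normal in $H$. By Clifford's theorem for $\F^*Y\trianglelefteq\F^*H$, the algebra $\F[Y]$ is simple, and its centre is $\F$ by maximality. So $V$ is a multiple of one absolutely irreducible $\F Y$-module. In particular $Y\le Z$ if $Y$ is abelian.

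Write $F^*(H_0)=L_0L_1\cdots L_s$, where $L_0$ is the Fitting subgroup and $L_1,\dots,L_s$ are the components. Then $V$ is a multiple of $V_0\otimes V_1\otimes\dots\otimes V_s$, where $V_i$ is an absolutely irreducible $\F L_i$-module, of dimension $d_i$ say. Every characteristic abelian subgroup of $L_0$ lies in $Z$. So $L_0$ has class at most $2$ and $|L_0:Z|=d_0^2$. Also $d_0$ is odd, because $O_p(H)=1$ and, for odd $p$, $-1\notin H$.

Since $C_{H_0}(F^*(H_0))=Z$, we have
\[|H:ZL_1\cdots L_s|\le a\cdot d_0^2\,|\Aut(L_0/Z)|\cdot s!\prod_{i\ge1}|\Out(L_i)|.\]
Here $s\le\log_2D$, $|\Aut(L_0/Z)|\le2^{O(\log^2D)}$ and $|\Out(L_i)|\ll\log|L_i|\le D^2\log q$. So this index is $v^{o(1)}$. Let $o_i$ be the least length of an $L_i$-orbit on the $1$-spaces of $V_i$. Applying Lemma~\ref{div}(b) to the orbit of a suitable pure tensor gives
\begin{equation}\label{orb}
n\le q\,o_1\cdots o_s\,v^{o(1)}.
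\end{equation}

Suppose that $L_i$ is of Lie type over $GF(q_1)$ in characteristic $p$, and let $GF(q_0)\subseteq\F$ be the field of definition of $V_i$. We use the following form of Steinberg's theorems \cite[5.4.6, 5.4.7]{KL}. Over the algebraic closure, $V_i$ is a tensor product of $h\ge1$ twists of an irreducible module $M$ for the algebraic group, so that $d_i=\mu^h$ with $\mu=\dim M$. Either $q_0^h=q_1$ and the twists are by the powers of $y\mapsto y^{q_0}$, or $L_i$ is twisted by a graph automorphism of order $\iota\in\{2,3\}$ not fixing $M$, and then $q_0^h=q_1^\iota$ with $\iota\nmid h$.

\Case{4}{$H$ is primitive and $D\to\infty$.}

By \eqref{basic} and \eqref{orb}, $o_1\cdots o_s\ge q^{(1/3-o(1))D}$. Let $d_1$ be the largest of $d_1,\dots,d_s$. The others are at most $\sqrt D$, and $o_i<q^{d_i}$. Hence
\[o_1>q^{D/4},\qquad d_1>D/4,\qquad |L_1|>q^{d_1/4}.\]

A group of Lie type in characteristic other than $p$ satisfies $\log|L_1|\ll\log^2d_1$ by \cite{LS}, so it is too small. If $L_1/Z(L_1)=A_t$, then $d_1\ll t\log t$. For large $t$, every non-trivial irreducible module of $A_t$ or $2.A_t$ other than the fully deleted permutation module has dimension $\gg t^2$ (see \cite{Ja} and \cite[\S5.3]{KL}). On that module $o_1\le t^2$ and $d_1\ge t-2$, again a contradiction.

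So $L_1$ is of Lie type in characteristic $p$, of untwisted rank $l$ say. From $|L_1|\le q^{O(hl^2)}$ we get $(l+1)^h\le d_1\ll hl^2$. As $d_1\to\infty$, this forces $h\le2$ and $l\to\infty$. Thus $V_1$ has at most two non-trivial restricted tensor factors, each of dimension $O(l^2)$. By \cite[Thm.\,5.1]{Lb}, their highest weights are, up to duality, among $\omega_1$, $\omega_2$, $2\omega_1$ and, in type $A$, $\omega_1+\omega_l$. The stabilizer of the highest weight line therefore has index $q^{O(l)}$. Hence $d_1\ll l$, and $V_1$ is a twist of the natural module or its dual.

Now $V$ is a sum of at most three copies of $V_1$, so a long root element fixes at least $v/q^6$ points. By Lemmas~\ref{fix} and~\ref{div}(d), $q^D<(2q^6+2)^5$, contradicting $D\to\infty$.

\Case{5}{$H$ is primitive, $D$ is constant and $q\to\infty$.}

We may assume that $s$ and the $d_i$ are constant and that $o_i=q^{\delta_i+o(1)}$ with $0\le\delta_i\le d_i-1$. Since $m\le a$ and $v^2\ll n^4m$, inequality \eqref{orb} gives
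\begin{equation}\label{dim}
d_0d_1\cdots d_s\le D\le2(1+\delta_1+\dots+\delta_s).
\end{equation}
If $s=0$, then $d_0=1$ and $H_0=Z$, which was excluded. A component with $d_i=2$ contains $-1$ if $p$ is odd, and has a flat Sylow $2$-subgroup if $p=2$. So $d_i\ge3$ for $i\ge1$. By \eqref{dim}, either $s=1$, or $s=2$ and $(d_1,d_2)$ may be taken to be $(3,3)$ or $(3,4)$ with $\delta_1>1$. In either case $L=L_1$ satisfies
\begin{equation}\label{one}
3\le d_1\le2+2\delta_1.
\end{equation}
Thus $|L|\to\infty$. As $d_1$ is bounded, $L$ is of Lie type in characteristic $p$, of fixed type, and $q_1\to\infty$.

Recall that $p\ne3$. If $L=Sz(q_1)$, then $\delta_1\le2h$ and $\mu$ is a power of $4$. So $d_1=4$, and the centre of a Sylow $2$-subgroup is flat. If $L={}^2F_4(q_1)$, then $\delta_1\le12h$ and $\mu\ge26$, so $d_1=26$ and $\delta_1=12$. But in that module a maximal parabolic subgroup, of index $\ll q_1^{11}$, fixes a line. Both cases are impossible.

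For the other types let $\pi$ be the dimension of the orbit of the highest weight line of $M$ under the algebraic group. Then $\pi\le\mu-1$, and $\pi$ is at most the number of positive roots. The stabilizer in $L$ of the highest weight line of $V_1$ has index $\ll q_0^{h\pi}$. So $\delta_1\le h\pi$, and \eqref{one} gives
\[\mu^h\le2+2h\pi.\]
If $h\ge2$, this leaves $(\mu,h)=(2,2)$ or $(2,3)$, or $(\mu,h)=(3,2)$ with $L$ of untwisted type $A_2$.

Let $h=1$. Suppose that $M$ is a tensor product of non-trivial modules of dimensions $\mu'\le\mu''$. Then $\pi\le\mu'+\mu''-2$, whence $\mu'\le3$ and the type is $A_1$ or $A_2$. In type $A_2$ we would have $9\le\mu\le8$, so the type is $A_1$ and $\mu'=\mu''=2$.

Otherwise $M$ is a twist of a restricted module whose dimension is at most the number of roots plus $2$. These modules are listed in \cite[Thms.\,4.4, 5.1]{Lb}. We work up to automorphisms of $L$, and read $B_l$ as $C_l$ when $p=2$. Let $\omega$ be the highest weight and $\theta$ the highest root. Then one of the following holds:
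\begin{itemize}
\item $\langle\omega,\theta^\vee\rangle=1$;
\item the type is $A_1$ and $\mu=3$ or $4$;
\item the type is $A_l$ with $l\ge2$, $\omega=2\omega_1$, $\mu=\binom{l+2}2$ and $\pi=l$;
\item $\omega=\theta$, and the type is $A_2$, $A_3$, $B_2$, $G_2$ or $D_4$, with $(\mu,\pi)=(8,3)$, $(14,5)$, $(10,3)$, $(14,5)$ or $(26,9)$ respectively.
\end{itemize}
In the first case $x_\theta(t)$ acts on the restricted module as $1+tE$, with $E\ne0$ and $E^2=0$. So $L$ has a flat subgroup of order $q_1$, which is impossible. In the last two cases the condition $\mu\le2+2\pi$ leaves only type $A_2$. The restricted module of dimension $4$ for $A_1$ has $p$ odd and $-1\in L$, so it is also excluded.

The modules that remain are listed below, up to twists. Here $Q$ is the natural module and $Q',Q''$ are Frobenius twists of it.
\[
\begin{array}{lll}
\text{cover of }L&V_1&Y\\ \hline
SL(2,q_1)&S^2Q&\text{cyclic of order }q_1+1\\
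SL(2,q_1)&Q\otimes Q'&SL(2,p)\\
SL(2,q_0^3)&Q\otimes Q'\otimes Q''&\text{cyclic of order }q_0^2-q_0+1\\
SL(3,q_1),\ SU(3,q_1)&S^2Q&SO(3,q_1)\\
SL(3,q_1),\ SU(3,q_1)&\text{adjoint}&\text{cyclic of order }q_1^2\pm q_1+1\\
SL(3,q_0^2)&Q\otimes Q'&SU(3,q_0)
\end{array}
\]
In each row $Y$ is irreducible on $Q$, so it lies in no proper parabolic subgroup. It also fixes a non-zero vector of $V_1$. In rows 1 and 5 this is a vector of weight zero, in row 3 it is a vector of weight $1-q_0+q_0^2$, and in the other rows it comes from the form preserved by $Y$.

By Lemma~\ref{aff2}(b) we may choose $K$ to contain the image of $Y$. No row has $d_1=3$ and $\delta_1>1$, so $s=1$ and $L\trianglelefteq H$. Since $p\nmid|H:K|$, the group $K\cap L$ contains a Sylow $p$-subgroup of $L$. Proposition~\ref{lie}(a) now gives $L\le K$. Hence $nm\le|H:L|\le q^{1+o(1)}$, and $v\ll(nm)^2$ yields $D\le2$. This contradicts $d_1\ge3$.

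\section{Groups of Automorphisms of Almost Simple Type}

Now $N\le G\le\Aut(N)$ for a non-abelian simple group $N$. Put $\Gamma=H\cap N$. Cases (1) and (2) place no restriction on $v$.

\Case{1}{$N$ is of exceptional Lie type.}

We apply Proposition~\ref{known}(c). By L\"uneburg~\cite[Thm.\,1]{Lue}, there is only one inversive plane of order $q$ admitting $Sz(q)$. So $N=Sz(q)$ leads to part (2) of the Main Theorem.

Let $N=G_2(q)$ with $q=p^a>10^5$. Put $\epsilon=1$ if $\Gamma=SL(3,q).2$ and $\epsilon=-1$ if $\Gamma=SU(3,q).2$, so that $v=q^3(q^3+\epsilon)/2$. The $(q^3-\epsilon)(q+\epsilon)$ transvections of $\Gamma'$ belong to a class of $q^6-1$ root elements of $N$. Lemma~\ref{fix} gives $k-2<2(q^2-\epsilon q+1)$, so $k<3q^2$. Also $nm$ divides both $|H|$ and $(v-1)(v-2)$, and the latter has $p$-part at most $2$. Hence
\[nm\le2\cdot|\Out(N)|\cdot2(q^3-\epsilon)(q^2-1)\le8aq^5.\]
By Lemma~\ref{par}(b), $q^{12}/5<(v-1)(v-2)\le216aq^{11}$. So $q<1080\log_2q$, which is false for $q>10^5$.

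\Case{2}{$G$ is $2$-transitive.}

The simple Suzuki and Ree groups fall under Case (1). We go through the rest of the list.

\smallskip
(i) If $G$ is $3$-homogeneous, then $G_B$ is transitive on the $3$-subsets of $B$, and hence on $B$. So $G$ is flag-transitive. This covers the alternating groups in their natural action and all the Mathieu groups.

\smallskip
(ii) Let $N=PSL(2,q)$ and $v=q+1$. Every $3$-subset is a cycle of an element of $N$. So $N_B$ is transitive on $B$, and $G$ is flag-transitive.

We supplement \cite{Hu} at this point. When $G$ is not $3$-homogeneous, the arXiv version infers two block orbits from two orbits on $3$-subsets. That inference fails, for instance for $PSL(2,125)$ on the $3$-$(126,6,1)$ design. The list of designs is nevertheless correct, as we now show.

In this situation $q\equiv1\pmod4$, and $G$ and $N$ have the same two orbits on $3$-subsets. Every block meets both, so $N$ is block-transitive and $|N_B|=k(k-1)(k-2)/2$. The stabilizer in $N$ of each $3$-subset induces $S_3$ on it. So $N_B$ is $2$-transitive on $B$, and $k\ne4$ as $S_3\not\le A_4$. Take $B\supseteq\{\infty,0,1\}$. The group $N_{B,\infty}\le AGL(1,q)$ is transitive on $A=B\setminus\{\infty\}$, and the stabilizer $C$ of $0$ in it has order $(k-2)/2>1$. Hence $A$ is an additive group invariant under multiplication by $C$. The field generated by $C$ lies in $A$ and has more than $|A|/2$ elements, so it equals $A$. Thus the blocks are sublines, as in (1)(ii) of the Main Theorem.

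\smallskip
(iii) Let $N=PSL(d,q)$, $d\ge3$, act on $PG(d-1,q)$. By Lemma~\ref{div}(a), a block contains three collinear points and a point $y$ off their line. Choose a hyperplane containing the line but not $y$. The elations with this axis fix the block. So $k\ge q^{d-1}+3$, contrary to Lemma~\ref{par}(a).

\smallskip
(iv) Let $N=PSU(3,q)$, $q>2$, act on the $q^3+1$ points of the Hermitian unital. Let $\Lambda$ be a chord, that is, the set of $q+1$ points on a secant line, and put $h=(q+1)/(3,q+1)$. The group $N_\Lambda$ induces $PGL(2,q)$ on $\Lambda$, with a kernel $Z$ of order $h$ that is semiregular on $X\setminus\Lambda$. It also has a normal subgroup $SU(2,q)$, regular on $X\setminus\Lambda$, with cyclic quotient of order $h$.

The proportion of collinear $3$-subsets is $1/(q^2+q+1)$. So no block lies in a chord, and $q^2+q+1$ divides $\binom k3$. For $q=5$ and $q=8$ this number is a prime exceeding $k$. We may therefore assume $h\ge4$.

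The blocks with at least three points in $\Lambda$ induce on it a $3$-$(q+1,k_0,1)$ design. Take such a block $B$ and a point $y\in B\setminus\Lambda$. If $k_0=q+1$, then $N_\Lambda$ fixes $B$ and $B=X$. So $k_0<q+1$.

The group $Y=N_{\Lambda,y}$ is cyclic of order $h$. It stabilizes $y^Z\subseteq B$, and hence $B$. As $Y\cap Z=1$ and $2<h\mid q+1$, it is semiregular on $\Lambda$. So $h\mid k_0$, and in particular $q=3h-1$. Lemma~\ref{par}(a) for the induced design gives
\[(h-1)(h-2)\le(k_0-1)(k_0-2)\le3h-2.\]
Hence $h\le5$, $q=11$ and $k_0=4$. But no $3$-$(12,4,1)$ design exists.

\smallskip
(v) Let $N=Sp(2d,2)$, $d\ge3$, with $v=2^{2d-1}\pm2^{d-1}$. A transvection fixes $2^{2d-2}\ge4v/9$ points, so $k\le6$ by Lemma~\ref{fix}. A two-point stabilizer has an orbit of length $2^{2d-2}$. By Lemma~\ref{div}(a), the odd number $(v-2)/2$ divides $k(k-1)(k-2)$, and hence divides $15$. But it is $13$ or at least $17$.

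\smallskip
(vi) The remaining socles are $PSL(2,11)$, $A_7$, $PSL(2,8)$, $HS$ and $Co_3$, with $v=11$, $15$, $28$, $176$ and $276$. For $v=11$ we would have $k=4$, but $2\nmid v-2$. In the other cases $v-2$ has the prime divisor $13$, $13$, $29$ or $137$ respectively. This prime exceeds $k$, so it divides $b$, but it does not divide $|G|$.

\medskip
By Proposition~\ref{known}(b), and because there are only finitely many sporadic groups, it remains to exclude a sequence of groups with $v\to\infty$ that are not $2$-transitive and have classical socle. Let $N$ be defined over $GF(q)$ of characteristic $p$, with natural module of dimension $D$. In the orthogonal case we take $D\ge7$.

\Case{3}{$N$ is classical and $D\to\infty$.}

Let $\C$ be the set of long root elements of $N$. Its size is $q^{D+O(1)}$ in the symplectic case and $q^{2D+O(1)}$ otherwise. Choose $g\in\C\setminus H$. Then $C_H(g)$ fixes $x^g\ne x$, so $n\le|H:C_H(g)|\le|\C|$. By \eqref{basic}, $v\le q^{O(D)}$.

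We apply Aschbacher's theorem, together with the orders of the geometric subgroups \cite[Ch.\,4]{KL} and the bound $\max\{q^{6D},(D+2)!\}$ for the orders of the other maximal subgroups~\cite{Li85}. For large $D$, they show that a maximal subgroup of index $q^{O(D)}$ is of one of two kinds. Either it stabilizes a subspace, or a pair of subspaces, of bounded dimension or codimension, or $q$ is even and $\Gamma=O^\pm(D,q)<Sp(D,q)$.

In the first case $H$ contains a naturally embedded classical group of the same kind and of dimension $D-O(1)$. In the second it contains $q^{D-O(1)}$ transvections. So $|\C|/|\C\cap H|\le q^{O(1)}$. Lemmas~\ref{fix} and~\ref{div}(d) give $v<k^5\le q^{O(1)}$, whereas $v\ge q^{D-O(1)}$.

\Case{4}{$N$ is classical of fixed type, $q\to\infty$, and $\Gamma$ is parabolic.}

Here $X$ is the set of flags of some type $J$ in the building of $N$, where $J$ is one $G$-orbit of nodes. As $G$ is not $2$-transitive, the building has rank at least $2$, and $X$ is not the set of points or hyperplanes of a projective space.

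\smallskip
(i) Suppose that $J$ is invariant under opposition. The number of flags opposite $x$ is a power of $p$, so $n$ is a power of $p$. Let $q'$ be the parameter attached to the nodes in $J$. It is $q^2$ for non-maximal isotropic subspaces of a unitary space and for maximal singular subspaces of an orthogonal space of minus type. It is $q^3$ for maximal isotropic subspaces of a unitary space of odd dimension, and $q$ in all other cases. The Bruhat decomposition gives $v-1\equiv|J|q'\pmod{qq'}$, where $|J|\le3$. Thus $n\le3q'$ and $v\ll(q')^3$.

For isotropic $i$-spaces of a unitary space $v\asymp q^{i(2D-3i)}$, and in the orthogonal case just mentioned $v\gg q^9$. So $X$ is either the set of flags of $PG(2,q)$, or the point set of a generalized quadrangle of order $(s,t)=(q,q)$, $(q^2,q)$ or $(q^3,q^2)$.

For flags there are disjoint $H$-invariant sets of sizes $2q$ and $q^3$. Since $p\nmid m$, Lemma~\ref{div} gives $n\le2q$ and $m\le2$, while $v>q^3$. For a quadrangle there are such sets of sizes $s(t+1)$ and $s^2t$. So $n\le s$ and $m\le t+1$, while $v>s^2t$. Both cases contradict $v^2\ll n^4m$.

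\smallskip
(ii) Otherwise $X$ is a Grassmannian or a half-spin geometry, with lines of size $q+1$. If $x$ is collinear with $u$ other points, then $nm\le u(q-1)$, by Lemma~\ref{div}(c) applied to pairs on a common line with $x$.

For the $i$-spaces of a $D$-space we may assume $2\le i<D/2$. Then $v\asymp q^{i(D-i)}$ and $u\asymp q^{D-1}$. A transvection fixes all $i$-spaces in its axis, so $k\ll q^i$ by Lemma~\ref{fix}. Now $v^2\ll k^3nm$ gives $2i(D-i)\le3i+D$, which is false.

For a family of maximal singular subspaces in type $D_l$, with $l\ge5$ odd, we have $v\asymp q^{l(l-1)/2}$ and $u\asymp q^{2l-3}$. A long root element fixes every member that meets its $2$-dimensional commutator space non-trivially, so $k\ll q^{l-2}$. This gives $l(l-1)\le5l-8$, which is again false.

\Case{5}{$N$ is classical of fixed type, $q\to\infty$, and $\Gamma$ is not parabolic.}

By the Borel--Tits theorem $O_p(\Gamma)=1$, and so $p\mid v$ by Proposition~\ref{lie}(a). Write $N=(\bar G_\sigma)'$, where $\bar G$ is a simple adjoint algebraic group of rank $l$, with root system $\Phi$ and Weyl group $W$. Put
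\[\kappa=|W|^2|\Out(N)|=q^{o(1)}.\]
We use three standard facts. The index $|\bar G_\sigma:N|$ is bounded. A connected $\sigma$-stable subgroup of dimension $t$ has $\asymp q^t$ points fixed by $\sigma$. The number of components of a closed subgroup containing a maximal torus divides $|W|$.

\smallskip
\emph{Step 1. Some $\sigma$-stable maximal torus $\bar S$ satisfies $\bar S\cap N\le\Gamma$.}

Since $n\gg v^{1/3}\ge q^{1/3}$, there is a prime $\ell$ with $n_\ell>\kappa_\ell$. As $\ell\mid v-1$, we have $\ell\ne p$, and $\Gamma$ contains a Sylow $\ell$-subgroup of $N$. By Proposition~\ref{lie}(b) this subgroup normalizes a $\sigma$-stable maximal torus $\bar S$. Its intersection $A$ with $\bar S$ satisfies $|H:A|_\ell\le\kappa_\ell<n_\ell$. By Lemma~\ref{div}(b), $x$ is the only fixed point of $A$. Hence $\bar S\cap N$, which centralizes $A$, fixes $x$.

\smallskip
\emph{Step 2. There is a proper connected reductive $\sigma$-stable subgroup $\bar M$ of maximal rank with $\bar M\cap N\le\Gamma\le N_{\bar G}(\bar M)$.}

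Let $\mathcal S$ be the set of all tori as in Step 1. On the character group of a $\sigma$-stable maximal torus $\bar S$, the map $\sigma$ acts as $q\tau$, where $\tau$ is an isometry preserving $\Phi$. The characters trivial on $\bar S_\sigma$ form the image of $q\tau-1$, so the non-zero ones have length $\gg q$. Hence, for large $q$, no root is trivial on $\bar S\cap N$, and distinct weights of the representation $\rho$ of Proposition~\ref{lie}(c) stay distinct on $\bar S\cap N$. Consequently each $\Gamma$-invariant subspace of $\rho$ is invariant under the closed connected $\sigma$-stable group $\bar M=\langle\mathcal S\rangle$.

Suppose $\bar M=\bar G$. Then $(\bar G_F)'\le\Gamma\le\bar G_F$ for some $F$, with field parameter $q_F$ say. Each $\bar S\in\mathcal S$ is the connected centralizer of $\bar S\cap N$, so it is $F$-stable, and $q^l\ll|\bar S_F|\le(q_F+1)^l$. Thus $q_F\gg q$ and $|\Gamma|\gg|N|$, contrary to $v\to\infty$.

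So $\bar M$ is proper, and $1\ne\bar M\cap N\ne N$. Every automorphism of $N$ extends to a bijective endomorphism of $\bar G$ commuting with $\sigma$. Those coming from $H$ permute $\mathcal S$, and so preserve $\bar M$. By maximality $H=N_G(\bar M\cap N)$, which gives the stated inclusions. Finally $\bar M$ is reductive because $O_p(\Gamma)=1$.

\smallskip
Let $\Psi\subset\Phi$ be the root system of $\bar M$, and put
\[2\delta=|\Phi\setminus\Psi|,\qquad Q=q^\delta,\qquad s=|\Gamma:\bar M\cap N|.\]
Then $s$ divides $|W|$. We may assume that $s$, $\delta$ and the order polynomial of $\bar M_\sigma$ are constant along the sequence. Since $\bar G_\sigma=N\bar M_\sigma$, we obtain
\begin{equation}\label{poly}
sv=|\bar G_\sigma:\bar M_\sigma|=P(q),
\end{equation}
where $P\in\mathbb Z[y]$ is a fixed monic polynomial of degree $2\delta$, divisible by $y^\delta$.

\smallskip
\emph{Step 3. For some $\epsilon=\pm1$, the number $nm$ divides $2\kappa(Q-\epsilon)$.}

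By \eqref{poly}, the $p$-part of $(v-1)(v-2)$, and hence of $nm$, is at most $2$. Let $\ell\ne p$ be a prime. A Sylow $\ell$-subgroup of $\bar M\cap N$ normalizes a $\sigma$-stable maximal torus $\bar S$ of $\bar M$. Its intersection $A$ with $\bar S$ satisfies $|H:A|_\ell\le\kappa_\ell$. We take roots with respect to $\bar S$.

Let $\alpha\in\Phi\setminus\Psi$ and $A_\alpha=A\cap\ker\alpha$. The connected centralizer $\bar C$ of $A_\alpha$ is $\sigma$-stable. It contains $\bar S$ and the root subgroup $U_\alpha$, which is not in $\bar M$. So $\bar C\cap N_{\bar G}(\bar M)$ has smaller dimension than $\bar C$, and the orbit of $x$ under $\bar C\cap N$ has length $\gg q$. The group $A_\alpha$ fixes this orbit pointwise, so it fixes at least three points. By Lemma~\ref{div}(c),
\[(nm)_\ell\le|H:A_\alpha|_\ell\le\kappa_\ell\,|\alpha(A)|.\]
Let $\ell^i$ be the least of the numbers $|\alpha(A)|$ with $\alpha\in\Phi\setminus\Psi$. Then $(nm)_\ell$ divides $\kappa\ell^i$.

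The isometry $\tau$ permutes the $\delta$ pairs $\{\pm\alpha\}$ in $\Phi\setminus\Psi$. Consider a cycle of length $t$, with $\tau^t\alpha=\eta\alpha$ and $\eta=\pm1$. For $z\in\bar S_\sigma$ we have $\alpha(z)=\alpha(z)^{\eta q^t}$, so $q^t\equiv\eta\pmod{\ell^i}$. Multiplying over all cycles gives
\[Q\equiv\epsilon\pmod{\ell^i},\]
where $\epsilon$ is the sign by which $\tau$ multiplies the element $\Pi=\prod_{\alpha\in\Phi^+\setminus\Psi}\alpha$ of the symmetric algebra.

It remains to see that $\epsilon$ does not depend on $\ell$. Another choice of $\bar S\le\bar M$ replaces $\tau$ by $w\tau$ with $w\in W(\Psi)$. Each reflection in $W(\Psi)$ changes the sign of both $\prod_{\Phi^+}\alpha$ and $\prod_{\Psi^+}\alpha$, and therefore fixes their quotient $\Pi$. This proves the claim.

\smallskip
\emph{Step 4. The contradiction.}

We may assume that $\epsilon$ is constant. We have $v\asymp Q^2$, $k\ll Q$ and $nm\le Qq^{o(1)}$. From $v^2\ll k^3nm$ we get $k=Qq^{o(1)}$. Then $k\le2n+1$ gives $n=Qq^{o(1)}$ and $m=q^{o(1)}$. It follows that $c$, $e$ and $\lambda$ are also of size $Qq^{o(1)}$.

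Let $R\in\mathbb Z[y]$ be the remainder of $P-s$ on division by $y^\delta-\epsilon$. The number $n$ divides both $P(q)-s$ and $2\kappa(Q-\epsilon)$, so it divides $2\kappa R(q)$. Since $|R(q)|\ll Q/q$, we get $R(q)=0$ for all large $q$ in the sequence, and so $R=0$. As $P$ is monic of degree $2\delta$ and divisible by $y^\delta$, this forces
\begin{equation}\label{fac}
s(v-1)=(Q-\epsilon)(Q+\epsilon s).
\end{equation}

Call a rational number \emph{small} if its numerator and denominator are at most $q^{o(1)}$ in absolute value. Small numbers are closed under the four arithmetic operations. The ratio $\beta=n/(Q-\epsilon)$ is small by Step 3. The ratio $\gamma=\lambda/e$ is small, because it has size $q^{o(1)}$ and numerator $m$. The integer $j=(2\lambda-k-1)/c$ is small as well. By \eqref{fac}, the equations of Lemma~\ref{par}(c) read
\[
2\lambda-(k-2)=\frac{j(Q+\epsilon s)}{s\beta}+3,\qquad
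\gamma^{-1}\lambda+j(k-2)=2\beta(Q-\epsilon).
\]
This linear system for $\lambda$ and $k-2$ has determinant $2j+\gamma^{-1}>0$. Hence $\lambda=P_1(Q)$ and $k-2=P_2(Q)$, where $P_1$ and $P_2$ are polynomials of degree at most $1$ with small coefficients.

Since $\lambda(k-2)=v-2$, equation \eqref{fac} shows that $Q$ is a root of
\[sP_1(y)P_2(y)-\bigl(y^2+\epsilon(s-1)y-2s\bigr).\]
This polynomial has small coefficients and $Q\ge q$, so it vanishes identically for large $q$. Thus $y^2+\epsilon(s-1)y-2s$ splits over $\mathbb Q$, and its discriminant $s^2+6s+1$ is a square. But this number is $8$ for $s=1$, and it lies strictly between $(s+2)^2$ and $(s+3)^2$ for $s\ge2$.

\medskip
No sequence of counterexamples with $v\to\infty$ exists, and the Main Theorem follows. \qed

\end{document}
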